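\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mtheo}{Theorem}
\renewcommand{\themtheo}{\Alph{mtheo}}
\newtheorem{mcoro}{Corollary}[mtheo]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{questions}[lemma]{Questions}
\numberwithin{equation}{section}

\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Diff}{Diff}
\def\bC{\mathbb{C}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\bT{\mathbb{T}}
\def\bZ{\mathbb{Z}}
\def\cD{\mathcal{D}}

\begin{document}

\title[Mean and random exponents of circle maps]{Mean and random exponents of circle maps:\\ a nonlinear Herman--Avila--Bochi formula\\ (via conformal welding)}
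\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Lyapunov exponents of circle maps composed with a rotation, averaged over the angle. For projective actions of ${\rm SL}(2,\bR)$-cocycles, the Herman--Avila--Bochi formula computes this mean. It equals the exponent obtained when the angles are chosen independently at each step. We determine what remains of these two facts for nonlinear maps.

The formula extends exactly to all $C^1$ circle diffeomorphisms, with the matrix norm replaced by a modulus defined by conformal welding. This yields a sharp version of Herman's inequality for cocycles of circle diffeomorphisms over any base.

The comparison with independent angles fails, even up to a constant. We construct analytic diffeomorphisms and analytic expanding maps whose mean exponents are an arbitrarily small fraction of the random ones. For the expanding maps this holds for every angle.
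\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and motivations}

Lower bounds for the Lyapunov exponents of a given system are hard to obtain, because expansion gained at one time may be lost later. They may become accessible after averaging over a family which is invariant under rotations. The model for this is Herman's inequality \cite{Her}, which Avila and Bochi \cite{AviBoc} showed to be an equality. Let $A$ be an ${\rm SL}(2,\bR)$-cocycle with $\log\|A\|$ integrable, and let $L(\theta)$ be the exponent of $A$ composed with the rotation by $2\pi\theta$. Then
\begin{equation}\label{eq:HAB}
	\int_0^1L(\theta)\,d\theta=\bE\log\frac{\|A\|+\|A\|^{-1}}2 .
\end{equation}
This formula has two notable features. First, its right-hand side involves only one step of the cocycle and ignores the base dynamics. Second, that side is also the \emph{random exponent}, the one obtained by drawing a new uniform angle at each step.

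The first feature is behind Herman's examples of nonuniform hyperbolicity over irrational rotations. It has been extended to monotone families of matrices \cite{AviKri} and to other matrix groups \cite{Sad}. For cocycles of general circle diffeomorphisms, nonzero exponents have been obtained from independence or hyperbolicity in the base \cite{Mal,AviVia}, or from parameter exclusion for strongly contracting maps \cite{Jag}. To our knowledge, no counterpart of \eqref{eq:HAB} was available. One obstacle is that it is unclear which quantity should replace $L$. The same obstacle is noted in \cite{GorKle} for the Thouless formula.

The second feature led to the problem of \emph{mean versus random exponents} \cite{BurPugShuWil,LedShuSimWil}: in a rotation invariant family, is the mean exponent at least a fixed multiple of the random one? For matrices there are positive results \cite{DedShu,ArmChiSahShu}. For twist maps of the sphere, the numerical study \cite{LedShuSimWil} supports such a bound once the twist is not too small.

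On the circle, Pujals, Robert, and Shub \cite{PujRobShu} proved the bound for the mean entropy of Blaschke products. De la Llave, Shub, and Sim\'o \cite{LlaShuSim} considered $x\mapsto kx+t+\varepsilon\sin2\pi x$ with $k\ge2$ and small $\varepsilon$. They found that the mean entropy falls below the random exponent, but only by a term of order $\varepsilon^{2k+2}$, while the maximum over $t$ still exceeds it. This leaves open whether the mean is always bounded below by a positive multiple of the random exponent. The weaker statement for the maximum is also left open.

Here we settle both matters on the circle. The first feature extends to all diffeomorphisms. The second one fails with every constant, for diffeomorphisms and for expanding maps.

\subsection{Setting}

Let $\bT=\bR/\bZ$ and let $\Diff^1(\bT)$ be the group of its orientation preserving $C^1$ diffeomorphisms. Lifts to $\bR$ are denoted by capital letters. For a circle map $f$ we write $f_t\eqdef f+t$.

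Let $\sigma$ be an ergodic automorphism of a standard probability space $(\Omega,\bP)$, and let $\bE$ denote integration with respect to $\bP$. We consider cocycles satisfying:
\begin{itemize}
\item[(H1)] The map $\omega\mapsto f_\omega\in\Diff^1(\bT)$ is measurable.
\item[(H2)] $\bE\|\log f_\omega'\|_\infty<\infty$.
\end{itemize}
Put $f^n_{\omega,t}\eqdef(f_{\sigma^{n-1}\omega}+t)\circ\cdots\circ(f_\omega+t)$ and define the \emph{expansion} and \emph{contraction exponents}
\begin{equation}\label{eq:chi}
\begin{split}
	\chi^+(t)&\eqdef\lim_{n\to\infty}\frac1n\,\bE\log\max_x\,(f^n_{\omega,t})'(x),\\
	\chi^-(t)&\eqdef-\lim_{n\to\infty}\frac1n\,\bE\log\min_x\,(f^n_{\omega,t})'(x).
\end{split}
\end{equation}
The limits exist by subadditivity and lie in $[0,\bE\|\log f'_\omega\|_\infty]$.

\begin{remark}[Extremal measures]\label{rem:measures}
The numbers $\chi^+(t)$ and $-\chi^-(t)$ are the largest and the smallest fiber exponent among the invariant measures of the skew-product which project to $\bP$, see \cite{Cao}. Our proofs use only the following special case. If $\Omega$ is a point, each of the two numbers equals $\int\log f'\,d\mu$ for some $f_t$-invariant probability measure $\mu$. To get $\mu$, take an accumulation point of the empirical measures along orbit segments realizing the extrema in \eqref{eq:chi}.
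\end{remark}

The \emph{random exponents} of $f\in\Diff^1(\bT)$ are
\[
	r^-(f)\eqdef-\int_\bT\log f'\,dx,\qquad
	r^+(f)\eqdef r^-(f^{-1})=\int_\bT f'\log f'\,dx .
\]
They are the contraction rates at typical points, in forward and in backward time, when $f$ is composed with independent uniform rotations. Both are nonnegative by Jensen's inequality.

\subsection{Summary of results}

Conformal welding associates to each $f\in\Diff^1(\bT)$ a number $\kappa(f)\ge0$ which vanishes only for rotations. Theorem~\ref{teo:formula} says that $\kappa$ is additive on average along compositions in which one and the same rotation is inserted at every step.

Theorem~\ref{teo:herman} bounds the mean exponents of any cocycle from below by $\bE\,\kappa(f_\omega)$, with equality in the projective case. Corollary~\ref{cor:forced} gives explicit nonlinear versions of Herman's examples.

Theorems~\ref{teo:diffeo} and~\ref{teo:expanding} answer the problem of mean versus random exponents on the circle in the negative. In particular, $\kappa$ cannot be replaced in Theorem~\ref{teo:herman} by any multiple of the random exponents.

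\section{Statement of results}

\subsection{The averaging formula}

Let $F$ be a lift of $f\in\Diff^1(\bT)$. A \emph{welding} of $F$ is a pair of continuous maps $\varphi^\pm\colon\{\pm\Im z\ge0\}\to\bC$ which are holomorphic in the interior, commute with $z\mapsto z+1$, and satisfy
\begin{equation}\label{eq:welding}
	\varphi^+(x)=\varphi^-(F(x)),\qquad x\in\bR.
\end{equation}
We also require that they induce a homeomorphism onto $\bC$ from the two half-planes glued by $F$. A welding exists and is unique up to an additive constant (see Lemma~\ref{lem:chain}). Define the \emph{welding modulus}
\[
	\kappa(f)\eqdef2\pi\int_0^1\big(\Im\varphi^+(x)-\Im\varphi^-(x)\big)\,dx .
\]
It does not depend on the lift, and it does not change if $f$ is composed with rotations on either side.

\begin{remark}[Geometric meaning]\label{rem:geometric}
In the coordinate $e^{2\pi iz}$, the maps $\varphi^+$ and $\varphi^-$ become Riemann maps onto the two sides of a Jordan curve, fixing $0$ and $\infty$ respectively. Hence
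\begin{equation}\label{eq:expansion}
	\varphi^\pm(z)=z+c^\pm+\sum_{k\ge1}a_k^\pm e^{\pm2\pi ikz},
	\qquad \kappa(f)=2\pi\Im(c^+-c^-).
\end{equation}
Thus $e^{\kappa(f)}$ is the capacity of the curve divided by the conformal radius of its interior at $0$. Logarithms of such radii are known as K\"ahler potentials on the space of circle diffeomorphisms modulo rotations, see \cite{KirYur}.
\end{remark}

\begin{mtheo}[Averaging formula]\label{teo:formula}
For every $n\ge1$ and all $f_1,\ldots,f_n\in\Diff^1(\bT)$,
\[
	\int_0^1\kappa\big((f_n+t)\circ\cdots\circ(f_1+t)\big)\,dt=\sum_{j=1}^n\kappa(f_j).
\]
\end{mtheo}

\begin{remark}[The projective case]\label{rem:projective}
Let $f$ be the projective action of $A\in{\rm SL}(2,\bR)$. In the coordinate $u=e^{2\pi ix}$ and up to a rotation, it is $u\mapsto(u-a)/(1-\bar au)$ with $|a|=\tanh\log\|A\|$. The two Riemann maps are $u\mapsto(1-|a|^2)u/(1-\bar au)$ and $u\mapsto u+a$. Therefore
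\[
	\kappa(f)=-\log(1-|a|^2)=2\log\frac{\|A\|+\|A\|^{-1}}2=r^\pm(f).
\]
So Theorem~\ref{teo:formula} contains the formula for finite matrix products of \cite{AviBoc}.
\end{remark}

\subsection{Mean exponents}

For $a,b\ge0$ let $H(a,b)\eqdef2ab/(a+b)$ be the harmonic mean, with $H(0,0)\eqdef0$.

\begin{mtheo}[Nonlinear Herman inequality]\label{teo:herman}
Assume (H1)--(H2). Then
\begin{equation}\label{eq:herman}
	\int_0^1H\big(\chi^+(t),\chi^-(t)\big)\,dt\ \ge\ \bE\,\kappa(f_\omega).
\end{equation}
The right-hand side is positive unless almost every $f_\omega$ is a rotation. Equality holds for projective cocycles.
\end{mtheo}

Since $H(a,b)\le2\min\{a,b\}$, inequality \eqref{eq:herman} produces expanding and contracting measures for the same parameters. When the forcing is by rotations, no averaging is needed.

\begin{mcoro}\label{cor:forced}
Let $f\in\Diff^1(\bT)$ and let $\alpha$ be irrational. The exponents of the torus map
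\[
	(\omega,x)\mapsto(\omega+\alpha,\,f(x)+\omega)
\]
satisfy $H(\chi^+,\chi^-)\ge\kappa(f)$. If $f(x)=x+\frac a{2\pi}\sin2\pi x$ with $0<a<1$, then $\chi^\pm\ge a^2/24$.
\end{mcoro}

Maps of this type were proposed by Hunt and Ott \cite{HunOtt} as a source of robust strange nonchaotic attractors. The corollary requires neither small nonlinearity nor an arithmetic condition on $\alpha$.

\begin{remark}[Complex rotation numbers]
Making the angle complex is Herman's idea \cite{Her}. For a single analytic diffeomorphism, Arnold \cite{Arn} gave a meaning to $f+\tau$ with $\Im\tau>0$ by gluing the sides of an annulus. The resulting complex rotation number is holomorphic in $\tau$ \cite{Ris}. The work closest to ours is that of Buff and Goncharuk \cite{BufGon}, who bound its boundary values by multipliers of periodic orbits and describe it as $\Im\tau\to\infty$. When $\Omega$ is a point and $f$ is analytic, \eqref{eq:herman} can be extracted from their results. We apply Arnold's gluing to a finite chain of different maps. This gives an identity at each finite time, so that periodic orbits are not needed.
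\end{remark}

\subsection{Comparison with random exponents}

In view of Remark~\ref{rem:projective}, one might expect \eqref{eq:herman} to hold with a multiple of $r^\pm$ in place of $\kappa$. This is false already for a single map.

\begin{mtheo}[Diffeomorphisms]\label{teo:diffeo}
For every $\varepsilon>0$ there is an analytic circle diffeomorphism $f$ with $r^\pm(f)>1/\varepsilon$ such that
\[
	\int_0^1\big(\chi^+(t)+\chi^-(t)\big)\,dt<\varepsilon\min\{r^+(f),r^-(f)\}.
\]
\end{mtheo}

As $\chi^\pm$ are the extremal exponents, the same holds for the exponents of any choice of invariant measures.

If $f$ is a smooth expanding circle map, then $f_t$ has a unique absolutely continuous invariant probability measure $\mu_t$. Its density is smooth, and its entropy $h(t)$ equals its exponent $\int\log f'\,d\mu_t$ (see \cite{Bal,ViaOli}). The random exponent is now $\int\log f'\,dx$.

\begin{mtheo}[Expanding maps]\label{teo:expanding}
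For every $\varepsilon>0$ there is an analytic circle map $f$ with $f'\ge4$ and $\int\log f'\,dx>1/\varepsilon$ such that
\[
	\sup_t h(t)<\varepsilon\int_\bT\log f'\,dx .
\]
\end{mtheo}

Both examples rest on one mechanism. Random orbits are uniformly distributed. In contrast, a nonlinear map can keep the orbits of $f_t$ away from a fixed arc for essentially all $t$. We then put the large derivatives in that arc.

\begin{questions}
The degree of the maps in Theorem~\ref{teo:expanding} grows as $\varepsilon\to0$. We do not know whether a bound with a constant depending on the degree can hold. Our examples say nothing about volume preserving maps of spheres, since such maps cannot avoid an open set. We also do not know all cases of equality in \eqref{eq:herman}. The inequality cannot be reversed up to a constant: replacing $F_\omega(x)$ by $F_\omega(kx)/k$ preserves its left-hand side and divides $\kappa$ by $k$.
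\end{questions}

\subsection{Organization of the paper}

Section~\ref{sec:chains} constructs the surfaces used in Section~\ref{sec:formula} to prove Theorem~\ref{teo:formula}. Section~\ref{sec:herman} compares $\kappa$ with derivatives and proves Theorem~\ref{teo:herman} and Corollary~\ref{cor:forced}. Sections~\ref{sec:diffeo} and~\ref{sec:expanding} contain the two examples and can be read independently of the rest.

\section{Underlying structures: chains of strips}\label{sec:chains}

\subsection{Quasiconformal maps}

We use the following classical facts \cite{AhlBer,LehVir}. For each $\mu\in L^\infty(\bC)$ with $\|\mu\|_\infty<1$ there is a unique quasiconformal homeomorphism $W^\mu$ of $\bC$ which fixes $0$ and $1$ and has Beltrami coefficient $\mu$. Moreover:
\begin{itemize}
\item[(Q1)] For $k<1$, the maps $W^\mu$ with $\|\mu\|_\infty\le k$ are uniformly bounded on compact sets. Within this class, convergence of $\mu$ almost everywhere implies locally uniform convergence of $W^\mu$.
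\item[(Q2)] If $\mu$ depends holomorphically on a parameter, then so does $W^\mu(z)$ for each $z$.
\item[(Q3)] A homeomorphism of $\bC$ which is $K$-quasiconformal off finitely many straight lines is $K$-quasiconformal. Quasiconformal maps preserve sets of zero area.
\end{itemize}
If $\mu$ is $1$-periodic, then $W^\mu$ conjugates $z\mapsto z+1$ to an affine map without fixed points. By the normalization, $W^\mu(z+1)=W^\mu(z)+1$.

\subsection{Uniformization of a chain}

Fix lifts $F_1,\ldots,F_n$ of elements of $\Diff^1(\bT)$. Given $\tau=t+iy$ with $y\ge0$, take disjoint copies of the sets
\[
	S_0=\{\Im z\ge0\},\qquad S_j=\{0\le\Im z\le y\}\quad(0<j<n),\qquad S_n=\{\Im z\le y\}.
\]
For $j=1,\ldots,n$, glue $x\in\bR\subset S_{j-1}$ to $F_j(x)+\tau\in S_j$. We call the resulting surface the \emph{chain} with parameter $\tau$.

A \emph{uniformization} is a homeomorphism from the chain onto $\bC$ whose restrictions $\varphi_j\colon S_j\to\bC$ are holomorphic in the interior and commute with $z\mapsto z+1$. For $n=1$ and $\tau=0$ this is a welding of $F_1$.

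Let $G_0\eqdef\id$ and $G_j\eqdef(F_j+t)\circ\cdots\circ(F_1+t)$. The maps
\[
	\Psi_j\colon S_j\to\bC,\qquad\Psi_j(x+iv)\eqdef G_j^{-1}(x)+i(v-jy),
\]
agree along the gluings. They identify the chain with $\bC$, cut along horizontal lines. On $\Psi_j(S_j)$ put
\[
	\mu_\tau(x+iv)\eqdef\frac{G_j'(x)-1}{G_j'(x)+1},
\]
which is the Beltrami coefficient of $\Psi_j^{-1}$. The function $\mu_\tau$ is $1$-periodic in $z$ and in $\tau$. Its norm is bounded away from $1$, uniformly in $\tau$. If $\tau\to\tau_0$ in the closed upper half-plane, then $\mu_\tau\to\mu_{\tau_0}$ off finitely many lines.

\begin{lemma}\label{lem:chain}
The maps $\varphi_j^\tau\eqdef W^{\mu_\tau}\circ\Psi_j$ form a uniformization with $\varphi_0^\tau(0)=0$. Any other uniformization differs from it by an additive constant.
\end{lemma}

\begin{proof}
The maps $W^{\mu_\tau}$ and $\Psi_j^{-1}$ have the same Beltrami coefficient on $\Psi_j(S_j)$. Hence $\varphi_j^\tau$ is holomorphic in the interior, and the other properties are clear.

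Given any uniformization, the maps $\varphi_j\circ\Psi_j^{-1}$ define a homeomorphism of $\bC$. By (Q3) it is quasiconformal with coefficient $\mu_\tau$. So it equals $aW^{\mu_\tau}+b$, and $a=1$ because it commutes with $z\mapsto z+1$.
\end{proof}

\section{Averaging the welding modulus -- Proof of Theorem \ref{teo:formula}}\label{sec:formula}

We keep the notation of Section~\ref{sec:chains}. To the $j$th gluing we associate the number
\[
	u_j(\tau)\eqdef2\pi\Im\int_0^1\big(\varphi^\tau_{j-1}(x)-\varphi^\tau_j(x+\tau)\big)\,dx .
\]
In the coordinates $\Psi_j$, this gluing takes place along the line $\Im z=-(j-1)y$. We move that line to the real axis by setting
\[
	W_j^\tau(z)\eqdef W^{\mu_\tau}(z-i(j-1)y)-W^{\mu_\tau}(-i(j-1)y).
\]
This is the normalized quasiconformal map with coefficient $\mu_\tau(z-i(j-1)y)$. The function $\Im W_j^\tau$ is periodic and $G'_{j-1}-G_j'$ has mean zero. So a change of variables gives
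\begin{equation}\label{eq:uj}
	u_j(\tau)=2\pi\int_0^1\Im W_j^\tau(x)\,\big(G_{j-1}'(x)-G_j'(x)\big)\,dx .
\end{equation}
For $n=1$ and $\tau=0$, this formula and (Q1) show that $\kappa$ is continuous on $\Diff^1(\bT)$.

\begin{lemma}[Boundary values]\label{lem:boundary}
Each $u_j$ is bounded, continuous, and $1$-periodic on $\{\Im\tau\ge0\}$. For every $t\in\bR$,
\[
	\sum_{j=1}^nu_j(t)=\kappa\big((f_n+t)\circ\cdots\circ(f_1+t)\big)
	\quad\text{and}\quad
	\lim_{y\to\infty}u_j(t+iy)=\kappa(f_j).
\]
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:uj}, (Q1), and the properties of $\mu_\tau$.

For $y=0$ the pair $(\varphi_0^t,\varphi_n^t)$ is a welding of $G_n$. Each $\Im\varphi_j^t$ is periodic, so the sum of the $u_j(t)$ telescopes to $2\pi\int_0^1(\Im\varphi_0^t-\Im\varphi_n^t)\,dx$. This is the first identity.

Now fix $t$ and let $y\to\infty$. The coefficient of $W_j^\tau$ converges pointwise to $(G'_{j-1}-1)/(G'_{j-1}+1)$ on the upper half-plane and to $(G'_j-1)/(G'_j+1)$ on the lower one. By (Q1), $W_j^\tau$ converges locally uniformly to the normalized map $W$ with that coefficient. The maps
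\[
	\varphi^+(x+iv)=W(G_{j-1}^{-1}(x)+iv),\qquad\varphi^-(x+iv)=W(G_j^{-1}(x)+iv)
\]
form a welding of $G_j\circ G_{j-1}^{-1}=F_j+t$. Hence \eqref{eq:uj} converges to $\kappa(f_j+t)=\kappa(f_j)$.
\end{proof}

The coefficient $\mu_\tau$ is not holomorphic in $\tau$. For the next lemma we therefore compare the chains in a different way.

\begin{lemma}\label{lem:harmonic}
Each $u_j$ is harmonic on $\{\Im\tau>0\}$.
\end{lemma}

\begin{proof}
Fix $\tau_0$ with $\Im\tau_0>0$. We map the chain with parameter $\tau_0$ to the chain with parameter $\tau$ as follows. On $S_0$ take the identity, and on $S_n$ the translation by $\tau-\tau_0$. On the other pieces take the real-linear map which fixes $1$ and sends $\tau_0$ to $\tau$. These maps respect the gluings, since they fix $x\in\bR\subset S_{j-1}$ and send $F_j(x)+\tau_0$ to $F_j(x)+\tau$.

Through the two uniformizations we obtain a quasiconformal homeomorphism $h_\tau$ of $\bC$ which fixes $0$ and $1$. For real $x$ and $j=1,\ldots,n$ it satisfies
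\begin{equation}\label{eq:motion}
	\varphi_{j-1}^\tau(x)=h_\tau\big(\varphi_{j-1}^{\tau_0}(x)\big),\qquad
	\varphi_j^\tau(x+\tau)=h_\tau\big(\varphi_j^{\tau_0}(x+\tau_0)\big).
\end{equation}
The real-linear map has Beltrami coefficient $(\tau-\tau_0)/(\bar\tau_0-\tau)$. The uniformizations are conformal on each piece, and the gluing curves have zero area. So the coefficient of $h_\tau$ is this number times a function of modulus at most $1$ which does not depend on $\tau$.

By (Q2), both expressions in \eqref{eq:motion} are holomorphic in $\tau$. By (Q1) they are locally bounded in $\tau$, uniformly in $x\in[0,1]$. Thus $u_j$ is the imaginary part of a holomorphic function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:formula}]
As $u_j$ is harmonic and periodic, $y\mapsto\int_0^1u_j(t+iy)\,dt$ is affine on $(0,\infty)$. It is bounded, hence constant. Let $y\to0$ and $y\to\infty$. By Lemma~\ref{lem:boundary} and dominated convergence,
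\[
	\int_0^1u_j(t)\,dt=\kappa(f_j).
\]
Summing over $j$ and using Lemma~\ref{lem:boundary} once more proves the theorem.
\end{proof}

\section{Modulus and derivatives -- Proof of Theorem \ref{teo:herman}}\label{sec:herman}

\subsection{Dirichlet energy}

For a continuous function $v\colon\bT\to\bC$ let
\[
	\cD(v)\eqdef2\pi\sum_{k\in\bZ}|k|\,|\hat v(k)|^2 .
\]
This is the Dirichlet integral of the bounded harmonic extension of $v$ to a half-cylinder. If $v$ is $C^1$ and $q$ is continuous, then Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:CS}
	\Big|\int_\bT qv'\,dx\Big|^2\le\cD(q)\,\cD(v),\qquad\cD(v)\le\|v\|_2\|v'\|_2 .
\end{equation}
Given a welding of $F$, write $\varphi^\pm(x)=x+p^\pm(x)+iq^\pm(x)$ for $x\in\bR$, with $p^\pm,q^\pm$ real and periodic. The next lemma is a form of the classical area theorem.

\begin{lemma}\label{lem:area}
We have
\[
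	\frac{\kappa(f)}{2\pi}=\cD(p^+)+\cD(p^-)=\cD(q^+)+\cD(q^-).
\]
In particular $\kappa(f)\ge0$, with equality only for rotations.
\end{lemma}

\begin{proof}
Let $C_Y^\pm=\{0<\pm\Im z<Y\}/\bZ$. The function $(\varphi^\pm)'-1$ has mean zero on horizontal circles. So $\varphi^\pm(C_Y^\pm)$ has area
\[
	Y+\iint_{C_Y^\pm}|(\varphi^\pm)'-1|^2 .
\]
These two sets are disjoint. Up to a null set, they fill the part of $\bC/\bZ$ between the curves $\varphi^\pm(\bR\pm iY)$. By \eqref{eq:expansion}, that part has area $2Y+\kappa(f)/2\pi+o(1)$.

Let $Y\to\infty$. By the Cauchy--Riemann equations, the integral of $|(\varphi^\pm)'-1|^2$ over the half-cylinder equals both $\cD(p^\pm)$ and $\cD(q^\pm)$. This proves the identities. If $\kappa(f)=0$, then $\varphi^\pm$ are translations, and by \eqref{eq:welding} so is $F$.
\end{proof}

\subsection{Upper and lower bounds for the modulus}

Note that
\begin{equation}\label{eq:H}
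	H(a,b)=\min_{0\le\theta\le1}\big(2\theta^2a+2(1-\theta)^2b\big).
\end{equation}
So $H$ is continuous, concave, homogeneous of degree one, and nondecreasing in each variable.

\begin{proposition}\label{pro:upper}
For every $f\in\Diff^1(\bT)$,
\[
	\kappa(f)\le H\big(\log\max f',\,-\log\min f'\big).
\]
\end{proposition}

\begin{proof}
We first bound the energy of the displacement.

\begin{claim*}
$\pi\,\cD(F-\id)\le\log\max f'$.
\end{claim*}

\begin{proof}
Let $b_k=|\widehat{f'}(k)|^2$. As $f'$ is a probability density, $0\le b_k\le1$. The number $s=\sum_{k\ge1}b_k$ satisfies $1+2s=\int(f')^2dx\le\max f'$. By convexity, $1/k\le\int_{k-1}^k(x+\frac12)^{-1}dx$. Since this integrand is decreasing and $b_k\le1$, we get
\[
	\pi\,\cD(F-\id)=\sum_{k\ge1}\frac{b_k}k\le\int_0^s\frac{dx}{x+\frac12}=\log(1+2s).\qedhere
\]
\end{proof}

Given $\theta\in[0,1]$, put $v^+=\theta(F-\id)$ and $v^-=(1-\theta)(F^{-1}-\id)$. Then $\id+v^+=(\id+v^-)\circ F$. Also $q^+=q^-\circ F$ by \eqref{eq:welding}. A change of variables gives
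\[
	\int_\bT q^+\,(1+(v^+)')\,dx=\int_\bT q^-\,(1+(v^-)')\,dx .
\]
Hence, by \eqref{eq:CS} and Lemma~\ref{lem:area},
\[
	\frac{\kappa(f)}{2\pi}=\int_\bT\big(q^-(v^-)'-q^+(v^+)'\big)\,dx
	\le\Big(\frac{\kappa(f)}{2\pi}\Big)^{1/2}\big(\cD(v^+)+\cD(v^-)\big)^{1/2}.
\]
Applying the claim to $f$ and to $f^{-1}$, we obtain
\[
	\kappa(f)\le2\pi\big(\cD(v^+)+\cD(v^-)\big)\le2\theta^2\log\max f'-2(1-\theta)^2\log\min f'.
\]
The proposition now follows from \eqref{eq:H}.
\end{proof}

\begin{lemma}\label{lem:lower}
For every $f\in\Diff^1(\bT)$,
\[
	\kappa(f)\ge\frac1{1+\|f'\|_2}\Big|\int_0^1e^{2\pi iF(x)}\,dx\Big|^2 .
\]
\end{lemma}

\begin{proof}
Let $v(x)=e^{2\pi ix}$. By \eqref{eq:welding}, $p^+-p^-\circ F=F-\id$. Changing variables and integrating by parts,
\[
	\int_\bT p^+\,(v\circ F)'\,dx-\int_\bT p^-v'\,dx
	=\int_\bT(F-\id)\,(v\circ F)'\,dx=\int_\bT v\circ F\,dx .
\]
By \eqref{eq:CS} and Lemma~\ref{lem:area}, the squared modulus of the left-hand side is at most $\frac{\kappa(f)}{2\pi}(\cD(v\circ F)+\cD(v))$. Finally, $\cD(v)=2\pi$, and $\cD(v\circ F)\le2\pi\|f'\|_2$ by \eqref{eq:CS}.
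\end{proof}

\subsection{Proof of Theorem \ref{teo:herman}}

The function $\kappa(f_\omega)$ is measurable because $\kappa$ is continuous. It is integrable by Proposition~\ref{pro:upper} and (H2). We apply Theorem~\ref{teo:formula}, then Proposition~\ref{pro:upper}, and then the concavity and homogeneity of $H$:
\[
\begin{split}
	\bE\,\kappa(f_\omega)&=\frac1n\int_0^1\bE\,\kappa(f^n_{\omega,t})\,dt\\
	&\le\int_0^1H\Big(\frac1n\bE\log\max(f^n_{\omega,t})',\,-\frac1n\bE\log\min(f^n_{\omega,t})'\Big)\,dt .
\end{split}
\]
The last integrand is at most $\bE\|\log f_\omega'\|_\infty$. Letting $n\to\infty$ gives \eqref{eq:herman}. The assertion about positivity follows from Lemma~\ref{lem:area}.

If $g$ is the projective action of a matrix $A$, then $\log\max g'=-\log\min g'=2\log\|A\|$. By Remark~\ref{rem:projective}, this differs from $\kappa(g)$ by at most $\log4$. So for projective cocycles the two sides of the above inequality differ by at most $(\log4)/n$, and \eqref{eq:herman} is an equality. \qed

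\begin{proof}[Proof of Corollary \ref{cor:forced}]
Take $\Omega=\bT$ with Lebesgue measure, $\sigma\omega=\omega+\alpha$, and $f_\omega=f+\omega$. Then $f^n_{\omega,t}=f^n_{\omega+t,0}$, so $\chi^\pm(t)$ do not depend on $t$. Since $\kappa(f_\omega)=\kappa(f)$, the first assertion follows from Theorem~\ref{teo:herman}. It implies $\chi^\pm\ge\kappa(f)/2$.

For the given map, $\int_0^1e^{2\pi iF}dx=-J_1(a)$, where the Bessel function satisfies $J_1(a)\ge a/2-a^3/16\ge7a/16$. Also $\|f'\|_2\le\sqrt{3/2}$. Lemma~\ref{lem:lower} gives $\kappa(f)\ge a^2/12$.
\end{proof}

\section{An arc without recurrence -- Proof of Theorem \ref{teo:diffeo}}\label{sec:diffeo}

\subsection{Construction}

Fix $\eta=1/50$ and $0<\delta<\eta/10$. Consider the arcs
\[
	U=[-\eta,\eta],\quad V=[\tfrac12-\eta,\tfrac12+\eta],\quad
	A=[\eta+\delta,\tfrac12-\eta-\delta],\quad B=A+\tfrac12 .
\]
Their complement consists of four gaps of length $\delta$. Choose a smooth diffeomorphism $g$ whose lift $G$ is the identity on $U\cup V$ and satisfies
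\begin{gather*}
	G(A)\subset[\tfrac38-\delta,\tfrac38+\delta],\qquad G(B)\subset[\tfrac58-\delta,\tfrac58+\delta],\\
	G\ge\id\text{ on }[\eta,\eta+\delta],\qquad G\le\id\text{ on }[-\eta-\delta,-\eta].
\end{gather*}
Let $L\eqdef\|\log g'\|_\infty$ and $M\ge\max\{L,2\}$.

Let $\psi_0$ be a piecewise linear homeomorphism of $[0,1]$ with two pieces, of slopes $e^M$ and $e^{-M}$. Then $-\int\log\psi_0'=\int\psi_0'\log\psi_0'=M\tanh(M/2)$. Smoothing it, we get a diffeomorphism $\psi$ of $[0,1]$, equal to the identity near the endpoints, with
\[
	|\log\psi'|\le M,\qquad-\int_0^1\log\psi'\,dx\ge\frac M2,\qquad\int_0^1\psi'\log\psi'\,dx\ge\frac M2 .
\]
Divide $V$ into intervals of length at most $\delta$. Define $f$ to be a rescaled copy of $\psi$ on each of them, and to be $g$ outside $V$. Then $F(V)=V$ and $|F-\id|\le\delta$ on $V$. Since $r^\pm(g)\ge0$,
\begin{equation}\label{eq:randomlarge}
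	r^\pm(f)\ge\eta M .
\end{equation}

\subsection{Recurrent points}

Let $N\subset\bT$ be the set of $t$ such that
\[
	\dist\big(t,\{0,\tfrac12\}\big)\le\delta
	\quad\text{or}\quad
	\dist\big(\{\tfrac38+t,\tfrac58+t\},\{-\eta,\eta\}\big)\le2\delta .
\]
Its measure is at most $20\delta$.

\begin{lemma}\label{lem:norecurrence}
If $t\notin N$, then no point of $V$ is recurrent for $f_t$.
\end{lemma}

\begin{proof}
The properties of $f$ used below are symmetric under $x\mapsto-x$. So we may assume $t\in[0,\frac12]$. Recall that if a circle homeomorphism has rotation number $p/q$, then its recurrent points satisfy $F^q(x)=x+p$.

\smallskip\noindent\textbf{Case 1) $\delta<t\le\frac3{16}$:}
Here $F_t(B)\subset B$, so the rotation number is $0$. For $x\in V$ we have $F_t(x)-x\ge t-\delta>0$. Hence $x$ is not recurrent.

\smallskip\noindent\textbf{Case 2) $\frac3{16}<t<\frac7{16}$:}
As $2\eta+\delta<\frac1{16}$, we have
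\[
	f_t(U)\subset A,\qquad f_t(V)\subset B,\qquad f_t(A)\subset B.
\]
The arc $f_t(B)$ lies within $\delta$ of $\frac58+t\in(\frac{13}{16},\frac{17}{16})$. Since $t\notin N$, it misses the two gaps adjacent to $U$. So it is contained in $B$, in $U$, or in $A$. Thus $A\cup B\cup U$ is forward invariant, contains $f_t(V)$, and is at positive distance from $V$.

\smallskip\noindent\textbf{Case 3) $\frac7{16}\le t<\frac12-\delta$:}
Here $F_t(A)\subset B$ and $F_t(B)\subset A+1$, so the rotation number is $\frac12$. Let $x\in V$. Then $F_t(x)-1\in[-\eta-\frac1{16},\eta]$. On this interval $F\le\id$: we have equality on $U$, the inequality holds on the gap by the choice of $G$, and $F\le-\frac38+\delta$ on the remaining part. Therefore
\[
	F_t^2(x)\le F_t(x)+t\le x+\delta+2t<x+1,
\]
and $x$ is not recurrent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:diffeo}]
Let $t\notin N$. By Lemma~\ref{lem:norecurrence} and Poincar\'e recurrence, every $f_t$-invariant probability measure gives zero mass to $V$. By Remark~\ref{rem:measures}, $\chi^\pm(t)\le L$. For $t\in N$ we have $\chi^\pm(t)\le M$. Hence
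\[
	\int_0^1\big(\chi^+(t)+\chi^-(t)\big)\,dt\le2L+40\,\delta M .
\]
First choose $\delta<\varepsilon\eta/80$, which fixes $g$ and $L$. Then choose $M$ large. By \eqref{eq:randomlarge}, the smooth map $f$ satisfies the required strict inequalities.

These inequalities are open in the $C^1$ topology. Indeed, $r^\pm$ are continuous. By subadditivity, $\int_0^1(\chi^++\chi^-)\,dt$ is the infimum over $n$ of the continuous functionals
\[
	f\mapsto\frac1n\int_0^1\log\frac{\max(f_t^n)'}{\min(f_t^n)'}\,dt,
\]
so it is upper semicontinuous. We can therefore replace $f$ by an analytic approximation.
\end{proof}

\section{An arc of small measure -- Proof of Theorem \ref{teo:expanding}}\label{sec:expanding}

We imitate the previous example with an expanding map. Most points of an arc $A$ are sent close to $\frac38$, and most points of an arc $B$ close to $\frac58$. This is achieved by many branches instead of by contraction. The arc $V$ between them is wrapped a very large number of times around the circle.

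\subsection{Construction}

Fix integers $m\ge32$ and $k\ge2m$. Let $d=14m+k$ and $I=[7m,7m+k]$. Let $\nu=\nu_1+\nu_2$ be the $d$-periodic measure on $\bR$ given on $[0,d)$ as follows:
\begin{itemize}
\item $\nu_1$ has atoms of mass $\frac1{16m}$ at $j+\frac38$ and at $7m+k+j+\frac58$, for $0\le j<7m$;
\item $\nu_2$ has constant density $\frac1{8k}$ on $I$ and vanishes elsewhere.
\end{itemize}
Thus $\nu$ has mass $1$ per period. Let $G_*$ be its distribution function, with $G_*(0)=0$.

Consider the probability density $K(y)=m/(\pi\cosh my)$. It satisfies
\begin{equation}\label{eq:kernel}
	|K'|\le mK,\qquad\int_{|y|\ge s}K\,dy\le2e^{-ms},\qquad\int|y|K\,dy\le\frac2m .
\end{equation}
Put $G\eqdef G_**K$ and $g\eqdef G'=g_1+g_2$, where $g_i=\nu_i*K$. The map $G$ is analytic and $G(y+d)=G(y)+1$. Distinct atoms are at least $\frac34$ apart, so $g_1\le\frac3{16\pi}$. Also $g_2\le\frac1{8k}$. Hence
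\begin{equation}\label{eq:g}
	0<g\le\tfrac14,\qquad|g_i'|\le mg_i .
\end{equation}
So $F\eqdef G^{-1}$ is the lift of an analytic map $f$ of degree $d$ with $f'\ge4$.

Define the arcs
\[
	A=G([0,7m]),\qquad V=G(I),\qquad B=G([7m+k,d]).
\]
We have $|G_*(y-z)-G_*(y)|\le(1+3|z|)/(16m)$, and so $|G-G_*|\le\frac1{64}$ by \eqref{eq:kernel}. Thus the endpoints of these arcs are within $\frac1{64}$ of $0$, $\frac7{16}$, and $\frac9{16}$.

Every point of $F(A\cup B)$ is within distance $1$ of an atom, so there $g\ge e^{-m}/(16\pi)$. On $I$ we have $g\ge\frac1{8k}\int_0^1K\ge\frac1{32k}$. Consequently,
\begin{equation}\label{eq:logupper}
	\log f'\le m+4\ \text{ on }A\cup B,\qquad\log f'\le\log(32k)\ \text{ on }V.
\end{equation}
The function $s\log(1/s)$ is positive and increasing on $(0,\frac14]$. Therefore
\begin{equation}\label{eq:loglower}
	\int_\bT\log f'\,dx=\int_0^dg\log\frac1g\,dy\ge\frac{\log(32k)}{32}.
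\end{equation}

Finally, consider the set of points which miss their target,
\[
	Z\eqdef\big\{x\in A\colon\dist(f(x),\tfrac38)>\tfrac1{32}\big\}\cup\big\{x\in B\colon\dist(f(x),\tfrac58)>\tfrac1{32}\big\}.
\]
The set $F(Z)$ has length at most $14m$ and is at distance at least $\frac1{32}$ from all atoms. By \eqref{eq:kernel},
\begin{equation}\label{eq:Z}
	|Z|=\int_{F(Z)}(g_1+g_2)\,dy\le2e^{-m/32}+\frac{2m}k .
\end{equation}

\subsection{The invariant measures}

Fix $t$ and let $\varrho$ be the density of $\mu_t$. The next lemma is the estimate of Lasota and Yorke \cite{LasYor}. What matters is that it does not depend on $k$ or $t$.

\begin{lemma}\label{lem:density}
We have $\int_\bT|\varrho'|\,dx\le2m$ and $\varrho\le3m$.
\end{lemma}

\begin{proof}
By invariance, $\varrho(x+t)=\sum_{j=0}^{d-1}\varrho(G(x+j))\,g(x+j)$. Differentiating and using \eqref{eq:g},
\[
	\int_\bT|\varrho'|\,dx\le\int_0^d\big(|\varrho'\circ G|\,g^2+(\varrho\circ G)\,|g'|\big)\,dy\le\frac14\int_\bT|\varrho'|\,dx+m .
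\]
This gives the first bound. The second one follows because $\varrho$ has mean $1$.
\end{proof}

\begin{lemma}[An almost trapping region]\label{lem:trap}
There is a set $T\subset\bT\setminus V$ with $|T|\ge\frac1{16}$ and $f_t(T\setminus Z)\subset T$.
\end{lemma}

\begin{proof}
Let $T_A$ and $T_B$ be the closed arcs of radius $\frac1{32}$ centered at $\frac38+t$ and $\frac58+t$. Then $f_t(A\setminus Z)\subset T_A$ and $f_t(B\setminus Z)\subset T_B$.

If neither arc meets $V$, take $T=T_A\cup T_B$. If $T_A$ meets $V$, then $\dist(t,\frac18)\le\frac7{64}$. So $T_B\subset[\frac{39}{64},\frac{57}{64}]\subset B\setminus V$, and we take $T=T_B$. If $T_B$ meets $V$, then in the same way $T_A\subset A\setminus V$, and we take $T=T_A$.
\end{proof}

\begin{proposition}\label{pro:smallmass}
There is an absolute constant $C$ such that for every $t$,
\[
	\mu_t(V)\le Cm^2\big(e^{-m/32}+k^{-1}\big).
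\]
\end{proposition}

\begin{proof}
By invariance, the mass which enters $T$ in one step equals the mass which leaves it. So Lemmas~\ref{lem:density} and~\ref{lem:trap} give
\begin{equation}\label{eq:flux}
	\mu_t(V\cap f_t^{-1}T)\le\mu_t(f_t^{-1}T\setminus T)=\mu_t(T\setminus f_t^{-1}T)\le3m|Z| .
\end{equation}

We now show that a definite proportion of the mass of $V$ enters $T$. Let $w=(\varrho\circ G)\,g$. Then
\[
	\mu_t(V\cap f_t^{-1}T)-|T|\,\mu_t(V)=\int_I\big(\mathbf 1_T(y+t)-|T|\big)\,w(y)\,dy .
\]
The first factor in the integral is $1$-periodic with mean zero. It has a primitive which is bounded by $1$ and vanishes at both ends of $I$. So the integral is at most $\int_I|w'|$ in absolute value.

The interval $I$ is at distance $\frac58$ from the atoms. By \eqref{eq:kernel} and \eqref{eq:g},
\[
	\int_Ig_1\le2e^{-m/2},\qquad\int_I|g_1'|\le2me^{-m/2},\qquad\max_Ig_1\le4me^{-m/2},
\]
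where the third bound follows from the first two. Moreover $g_2\le\frac1{8k}$ and $\int_I|g_2'|\le\frac1{4k}$. By Lemma~\ref{lem:density},
\[
	\int_I|w'|\le2m\max_Ig+3m\int_I|g'|\le14m^2e^{-m/2}+\frac mk .
\]
Together with \eqref{eq:flux}, this yields
\[
	\frac1{16}\,\mu_t(V)\le3m|Z|+14m^2e^{-m/2}+\frac mk .
\]
The proposition follows from \eqref{eq:Z}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:expanding}]
By \eqref{eq:logupper}, $h(t)\le m+4+\mu_t(V)\log(32k)$. With \eqref{eq:loglower} and Proposition~\ref{pro:smallmass} we get
\[
	\frac{\sup_th(t)}{\int_\bT\log f'\,dx}\le32\Big(\frac{m+4}{\log(32k)}+Cm^2e^{-m/32}+\frac{Cm^2}k\Big).
\]
Choose first $m$ and then $k$ large. The right-hand side is then smaller than $\varepsilon$, and by \eqref{eq:loglower} the random exponent exceeds $1/\varepsilon$.
\end{proof}

\end{document}
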